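\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmrestated}{Theorem 1.3}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Strong modeling limits of graph sequences\\with bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
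Modelings are the limit objects for the first-order convergence of Nešetřil and Ossona de Mendez. A modeling is strong if edges between arbitrary Borel sets can be double counted in it. Strong modeling limits were known to exist for sequences of bounded degree or bounded tree-width, while the planar case was open. We construct them for every class of bounded expansion, and so for all classes excluding a minor or a topological minor. The result extends to first-order transductions of these classes, and double counting holds for every definable relation. As Hrušková does for a single vertex of high degree, we represent all vertices by ultrafilters. The limits are compact, and their clopen colourings give two-sided local-global limits without a bound on the degrees. We also show that bounded expansion is characterised by ultrafilter extensions being elementary.
\end{abstract}

\section{Introduction}

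A useful limit of a graph sequence should allow the counting arguments that are valid in finite graphs. When the degrees are bounded, the limits are \emph{graphings} \cite{HLS}, and their defining property is that the edges between two sets can be counted from either side. Planar graphs and most other familiar sparse graphs do not have bounded degree. A limit theory which covers them is the \emph{first-order convergence} of Nešetřil and Ossona de Mendez \cite{NO20}.

\begin{defi}[Modeling limit]
A \emph{modeling} is a graph on a standard Borel probability space $(L,\nu)$ in which, for every first-order formula $\phi(x_1,\dots,x_k)$, the set $\phi(L)\subseteq L^k$ of tuples satisfying $\phi$ is Borel. We put $\langle\phi,L\rangle=\nu^{\otimes k}(\phi(L))$, which for a sentence means its truth value. Finite graphs carry the uniform measure. A sequence $(G_n)_n$ of finite graphs is \emph{first-order convergent} if $\langle\phi,G_n\rangle$ converges for every $\phi$, and $L$ is its \emph{modeling limit} if the limit is always $\langle\phi,L\rangle$.
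\end{defi}

Double counting is not automatic in a modeling: a Borel perfect matching can pair a null set with its complement. It has to be imposed separately.

\begin{defi}[Strong modeling]
A relation $R\subseteq L^2$ satisfies the \emph{strong finitary mass transport principle} if the following holds for all Borel sets $A,B\subseteq L$ and integers $a,b\geq0$. If every $p\in A$ has at least $a$ partners $q\in B$ with $(p,q)\in R$, and every $q\in B$ has at most $b$ partners $p\in A$ with $(p,q)\in R$, then
\[a\,\nu(A)\leq b\,\nu(B).\]
A modeling is \emph{strong} if its adjacency relation satisfies this principle.
\end{defi}

Without this requirement, limits exist in great generality.

\begin{theorem}[Braunfeld, Nešetřil and Ossona de Mendez \cite{BNO}]
Every first-order convergent sequence from a monadically stable class, and in particular from a nowhere dense class, has a modeling limit.
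\end{theorem}

The nowhere dense case was announced in \cite{NO19}, where Conjecture~6.1 asks for the limit to be strong. Strong limits were obtained for bounded degree and bounded tree-depth \cite{NO20}, for trees \cite{NO16}, for bounded path-width \cite{Gaj17}, and then for bounded tree-width.

\begin{theorem}[Grzesik, Král' and Mohr \cite{GKM}]
Every first-order convergent sequence of graphs of bounded tree-width has a strong modeling limit.
\end{theorem}

The same authors point to classes of bounded expansion as a possible extension, but to our knowledge even planar graphs have remained open. A class $\cC$ has \emph{bounded expansion} \cite{NO08} if for every $r$ there is a bound on the average degree of those graphs which become subgraphs of members of $\cC$ after subdividing each edge at most $r$ times. Every class excluding a minor or a topological minor is an example.

We settle the problem for all classes of bounded expansion, and also for their dense counterparts. A class has \emph{structurally bounded expansion} \cite{Gaj20} if there are a class $\cC$ of bounded expansion and a formula $\eta(x,y)$, which may use unary predicates, such that each member $H$ arises as follows. We take $G\in\cC$, interpret the predicates in $G$, choose a set $V(H)\subseteq V(G)$, and join the pairs satisfying $\eta$. (The copying allowed in \cite{Gaj20} can be simulated by attaching pendant vertices, which preserves bounded expansion.) Complements and fixed powers of planar graphs are of this kind.

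We call a modeling \emph{compact} if $L$ is a compact, metrisable, totally disconnected space and every subset of $L$ definable from adjacency and finitely many clopen sets is clopen.

\begin{theorem}\label{thm:main}
Every first-order convergent sequence $(H_n)_n$ from a class of structurally bounded expansion has a compact modeling limit in which every definable binary relation satisfies the strong finitary mass transport principle. In particular, the limit is strong. If the class has bounded expansion, the edge set of the limit can also be taken closed.
\end{theorem}

The topology addresses a second problem. A \emph{lift} of a graph is its expansion by vertex sets $U_1,U_2,\dots$. The \emph{statistic} of a lift is the list of its values $\langle\phi,\cdot\rangle$ over all formulas $\phi$ of the expanded language, which is a point of a compact metrisable cube. Let $\cS(G)$ be the set of statistics of all lifts of a finite graph $G$. A sequence is \emph{local-global convergent} if these sets converge in the Hausdorff metric. Nešetřil and Ossona de Mendez \cite{NOlg} ask for a limit modeling together with a notion of admissible lift, such that admissible lifts and finite lifts approximate each other. Their \emph{quasi-limits} provide one of the two directions. For our classes, clopen lifts provide both.

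\begin{theorem}\label{thm:lg}
Suppose in Theorem~\ref{thm:main} that $\cS(H_n)$ converges to a closed set $X$. Then the limit can be chosen so that the statistics of its lifts by clopen sets form a dense subset of $X$.
\end{theorem}

Our construction shares its use of ultrafilters with the work of Hrušková \cite{Hr} on action limits of graphs with one vertex adjacent to all others. That vertex has vanishing weight and yet affects the whole graph. She represents it by an ultrafilter, prepared in countably many rounds of splitting sets so that it does not disturb the rest of the limit. A planar graph may have unboundedly many vertices of high degree, which also interact with each other. We represent \emph{every} vertex by an ultrafilter, on a Boolean algebra that is prepared in countably many rounds of splitting. Ultrafilters of formulas already carry the limit measures of \cite{NO20}, and compact limits of bounded degree appear in \cite{HLS,Lov}. The new point is that, in spite of unbounded degrees, the space of ultrafilters is itself a graph with the correct first-order theory.

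This has a consequence outside limit theory. The \emph{ultrafilter extension} $\beta G$ of a graph $G$ has the ultrafilters on $V(G)$ as vertices. Two of them, $p$ and $q$, possibly equal, are adjacent if $G$ has an edge between $P$ and $Q$ for all $P\in p$ and $Q\in q$. We identify vertices of $G$ with principal ultrafilters. Molnár \cite{Mol1,Mol2} proved that $\beta G$ is an elementary extension of $G$ when the degrees are bounded or almost bounded, and asked about classes with no bound on the degrees.

\begin{theorem}\label{thm:char}
Let $\cC$ be a class of finite graphs closed under subgraphs and disjoint unions. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cC$ has bounded expansion.
\item Every graph $G$ whose finite subgraphs lie in $\cC$ is an elementary substructure of $\beta G$.
\item Every first-order convergent sequence from $\cC$ has a compact modeling limit with a closed edge set.
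\end{enumerate}
\end{theorem}

Among such classes, then, our construction stops exactly at bounded expansion. We make no claim about strong limits for the remaining nowhere dense classes.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:stars} uses stars and fans to show what the construction has to achieve. Theorems~\ref{thm:main} and~\ref{thm:lg} are proved in Section~\ref{sec:main} and Theorem~\ref{thm:char} in Section~\ref{sec:char}. Section~\ref{sec:questions} poses two questions.

\section{Preliminaries}\label{sec:prelim}

Given a linear order on the vertices of a graph, let $W_r(v)$ be the set of vertices $u$ for which there is a walk of length at most $r$ from $v$ to $u$ whose least vertex is $u$. In particular, $v\in W_r(v)$.

\begin{theorem}[Uniform orders, van den Heuvel and Kierstead \cite{HK}]\label{thm:order}
If $\cC$ has bounded expansion, then there are integers $c_1,c_2,\dots$ such that every $G\in\cC$ has a linear order with $|W_r(v)|\leq c_r$ for all $r$ and $v$.
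\end{theorem}

In \cite{HK}, this is stated for strong reachability. The form above follows by cutting a walk at its successive minima. The theorem also holds for infinite graphs whose finite subgraphs lie in $\cC$. Indeed, each finite subgraph imposes a closed condition on the compact space of linear orders, and finitely many of these conditions can be met by applying the theorem to the union of the subgraphs.

\begin{theorem}[Dvořák \cite{Dv}; see Section 2 in \cite{NOcol}]\label{thm:chi}
If a subgraph-closed class $\cC$ does not have bounded expansion, then there are an integer $r$ and graphs of arbitrarily large chromatic number which belong to $\cC$ after subdividing each edge at most $r$ times.
\end{theorem}

For maps $f,g\colon V\to V$, we write $fg$ for the composition and $\{f=g\}$ for the set where they agree.

\begin{lemma}[Katětov \cite{Kat}]\label{lem:kat}
For every map $f\colon V\to V$, the set $\{f\neq\id\}$ is a union of three sets $C$ with $C\cap f^{-1}(C)=\emptyset$.
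\end{lemma}

\begin{defi}[Stone space]
Let $\cB$ be a Boolean algebra of subsets of $V$. Its \emph{Stone space} $\Omega$ is the compact, totally disconnected space of ultrafilters of $\cB$, whose clopen sets are the sets $[P]=\{p\in\Omega:P\in p\}$ with $P\in\cB$.
\end{defi}

If preimages under $f\colon V\to V$ preserve $\cB$, then $\hat fp=\{P\in\cB:f^{-1}(P)\in p\}$ defines a continuous map $\hat f\colon\Omega\to\Omega$. We have $\hat f^{-1}[P]=[f^{-1}(P)]$ and $\widehat{fg}=\hat f\hat g$. If $\cB$ is countable, then $\Omega$ embeds in the Cantor set, and every finitely additive probability measure $\mu$ on $\cB$ gives a unique Borel measure $\nu$ with $\nu([P])=\mu(P)$. We use that $\nu$ is inner regular with respect to compact sets, and that projections of Borel sets are $\nu$-measurable \cite{Kec}.

Finally, let $\omega$ be an ultrafilter on $\mathbb N$ and $V=\prod_\omega V_n$ an ultraproduct of non-empty sets. A set $P\subseteq V$ or a map $f\colon V\to V$ is \emph{internal} if it is the ultraproduct of sets $P_n\subseteq V_n$ or of maps $f_n\colon V_n\to V_n$. By Łoś's theorem, a first-order statement about internal sets and maps holds in $V$ if and only if it holds in $V_n$ for $\omega$-most $n$. If $\omega$ is principal, then $V$ is one of the $V_n$ and all sets and maps are internal.

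\section{The case of stars and fans}\label{sec:stars}

A compact limit of growing stars is a Cantor set $K$ of leaves, with an atomless measure, and a centre $c$ of measure zero. Summing a continuous function over the neighbours of a leaf returns its limit along the ultrafilter of clopen sets containing $c$. This is the mechanism of \cite{Hr}. There, the ultrafilter must consist of sets of positive measure, because operators on $L^\infty$ ignore null sets. We are free of this restriction.

Now consider $n$ disjoint stars with $n$ leaves each. The natural limit graph has centres $z\in K$ and leaves $(z,t)\in K^2$, with $(z,t)$ adjacent to $z$. The measure should live on $K^2$, and it can be chosen wrongly in two ways. If some fibre $\{z\}\times K$ has positive measure, then two random leaves share a centre with positive probability, so we do not get a limit. If the measure lives on the diagonal, then the diagonal is matched to the null set of centres, so the modeling is not strong. The measure must therefore be spread both across the fibres and within them. The next lemma supplies the sets that enforce this.

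\begin{lemma}[Splitting]\label{lem:split}
Let $V$ be finite, $f\colon V\to V$, $\emptyset\neq D\subseteq V$ and $m\geq1$.
\begin{enumerate}[label=(\alph*)]
\item $V$ has a partition into $2m$ possibly empty parts $P$, each of which is a singleton or satisfies $|D\cap f^{-1}(P)|\leq|D|/m$.
\item $D$ has a partition into possibly empty parts $C_1,\dots,C_m,R_1,\dots,R_m$ such that $f$ is injective on each $R_i$ and every fibre of $f$ meets $C_1,\dots,C_m$ in equally many points.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), give $P$ the weight $|D\cap f^{-1}(P)|/|D|$. Start from singletons, and merge two parts of weight at most $\frac1{2m}$ for as long as possible. Merged parts have weight at most $\frac1m$. At the end, at most one part has weight at most $\frac1{2m}$, and fewer than $2m$ parts are heavier.

For (b), share out the points of $D$ in each fibre equally among $C_1,\dots,C_m$. Fewer than $m$ points remain, and we put them in different sets $R_i$.
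\end{proof}

Adding a vertex adjacent to everything also shows why Theorem~\ref{thm:lg} has to restrict the lifts. Let the fan $F_n$ be the $n$-vertex path with such a vertex added.

\begin{proposition}
Let $L$ be any modeling limit of a subsequence of $(F_n)_n$. There is a countable set $U\subseteq L$ such that all definable sets of $(L,U)$ are Borel, and $(L,U)$ satisfies a sentence which fails in every lift of every $F_n$.
\end{proposition}
\begin{proof}
The graph $L$ has a vertex $c$ adjacent to all others. In $L-c$, two vertices have degree one and the rest have degree two. The former two lie in different components, since each finite distance between them is excluded by a sentence. Let $U$ be one of these components. The structure $(L-c,U)$ is Borel and has bounded degree, so its definable sets are Borel by Gaifman's locality theorem and the Lusin--Novikov theorem. Putting $c$ back does not affect this.

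The sentence says that there is a vertex $c\notin U$ such that $U$ and the complement of $U\cup\{c\}$ are non-empty and have no edges between them. It fails in all lifts of fans, because fans have no cut vertices.
\end{proof}

Hence it is impossible to admit all lifts that are modelings, even for planar graphs. As fans have diameter two, restricting to local formulas does not help.

\section{Graphs whose vertices are ultrafilters}\label{sec:main}

In a star forest, a single map sends each leaf to its centre. In general we encode the edges by several maps, and we need any two of them to be comparable, piece by piece.

\begin{defi}[Nested system]
A monoid $\cF$ of maps $V\to V$ is \emph{nested} if, for all $f,g\in\cF$, finitely many of the sets
\[\{f=hg\},\quad\{g=hf\}\qquad(h\in\cF)\]
cover $V$. A \emph{nested system} $(V,\cB,\cF)$ consists of a non-empty set $V$, a Boolean algebra $\cB$ of its subsets, and a nested monoid $\cF$ containing a constant map $o$, such that for all $f,g\in\cF$ and $P\in\cB$:
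\begin{enumerate}[label=(S\arabic*)]
\item $f^{-1}(P)$ and $\{f=g\}$ belong to $\cB$;
\item $\{f\neq\id\}$ is a union of three sets $C\in\cB$ with $C\cap f^{-1}(C)=\emptyset$;
\item there is $s\in\cF$ such that $sf(x)\in P$ and $fsf(x)=f(x)$ for all $x\in P$.
\end{enumerate}
\end{defi}

We call $s$ a \emph{section} of $f$ in $P$. Note that $f(P)=s^{-1}(P)\cap\{fs=\id\}$ belongs to $\cB$. Nested monoids are an abstract form of the transitive fraternal augmentations of \cite{NO08}. Our first lemma says that adding sections keeps a monoid nested.

\begin{lemma}\label{lem:sections}
Let $\cF$ be a nested monoid on $V$. Let $\Sigma$ be a set of maps $V\to V$ such that for each $s\in\Sigma$ there is $f\in\cF$ with $z\in\{s(z),fs(z)\}$ for all $z\in V$. Then the monoid $\cF'$ generated by $\cF\cup\Sigma$ is nested.
\end{lemma}
\begin{proof}
Fix an ultrafilter $\cU$ on the power set of $V$. For maps $a,b\colon V\to V$, write $a\leq b$ if $\{a=hb\}\in\cU$ for some $h\in\cF$, and $a\leq'b$ if this holds for some $h\in\cF'$. Both relations are reflexive and transitive, and the first implies the second.

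If $a\leq c$ and $b\leq c$, then $a$ and $b$ are $\leq$-comparable. To see this, write $a=fc$ and $b=gc$ on a member of $\cU$, and take the finite cover of $V$ associated with $f,g\in\cF$. The preimage under $c$ of one of its members lies in $\cU$, which gives the comparison. Taking $c=\id$, we see that any two elements of $\cF$ are comparable.

We claim that for every $c\in\cF'$ there is $b\in\cF$ with
\[b\leq c\leq'b.\]
This is clear for $c=\id$. Suppose that it holds for $c$ and $b$, and compose $c$ with a generator. For $s\in\Sigma$, the hypothesis gives $c\leq sc$, so $b\leq sc\leq'c\leq'b$. For $f\in\cF$, both $b\leq c$ and $fc\leq c$, so $b$ and $fc$ are comparable. If $b\leq fc$, then $b\leq fc\leq c\leq'b$. Otherwise $fc$ agrees on a member of $\cU$ with some $hb\in\cF$, and $hb$ serves for $fc$. The claim follows by induction.

Therefore any $f,g\in\cF'$ are $\leq'$-comparable. As $\cU$ was arbitrary, every ultrafilter contains one of the sets $\{f=hg\}$, $\{g=hf\}$ with $h\in\cF'$. Their complements thus lack the finite intersection property, so finitely many of the sets cover $V$.
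\end{proof}

\begin{proposition}\label{prop:exist}
Let $G_n$ be non-empty graphs, possibly infinite, whose finite subgraphs lie in a class of bounded expansion. Let $\omega$ be an ultrafilter on $\mathbb N$, let $V=\prod_\omega V(G_n)$, and let $\cB_0$ be a family of internal sets. There are a nested system $(V,\cB,\cF)$ of internal sets and maps with $\cB\supseteq\cB_0$, and maps $w_1,\dots,w_d\in\cF$, such that adjacency in the ultraproduct is defined by
\begin{equation}\label{eq:edges}
x\neq y\ \wedge\ \bigvee_{i=1}^d\big(y=w_i(x)\ \vee\ x=w_i(y)\big).
\end{equation}
If the $G_n$ are finite and non-empty sets $D_n\subseteq V(G_n)$ are given, we may also require:
\begin{enumerate}[label=(S\arabic*), start=4]
\item for all $f\in\cF$ and $m\geq1$, the algebra $\cB$ contains the ultraproducts of the parts of the two partitions that Lemma~\ref{lem:split} gives for $f_n$, $D_n$ and $m$.
\end{enumerate}
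In either case, $\cB$ and $\cF$ are countable if $\cB_0$ is.
\end{proposition}
\begin{proof}
Order each $G_n$ as in Theorem~\ref{thm:order}. In each $G_n$, list $W_r(v)$, with repetitions if needed, as $w_{r,1}(v),\dots,w_{r,c_r}(v)$. This gives internal maps $w_{r,i}$, and \eqref{eq:edges} holds with $d=c_1$ and $w_i=w_{1,i}$. Let $\cF_0$ be the monoid generated by all $w_{r,i}$ and one constant map $o$.

Concatenating walks shows two things. If $u\in W_r(v)$, then $W_{r'}(u)\subseteq W_{r+r'}(v)$. If $u,u'\in W_r(v)$ and $u\leq u'$, then $u\in W_{2r}(u')$. Now let $f,g\in\cF_0$. If $f$ is constant then $f=fg$, and similarly for $g$. Otherwise the first fact gives $r$ with $f_n(v),g_n(v)\in W_r(v)$ for all $n$ and $v$. By the second fact, the sets $\{f=w_{2r,i}\,g\}$ and $\{g=w_{2r,i}\,f\}$ with $i\leq c_{2r}$ cover $V$. So $\cF_0$ is nested.

Suppose that $\cB_t$ and a nested monoid $\cF_t$ have been constructed. For each $f\in\cF_t$ and $P\in\cB_t$, define an internal map $s$ by choosing $s_n(z)\in P_n\cap f_n^{-1}(z)$ if this set is non-empty, and putting $s_n(z)=z$ otherwise. Let $\cF_{t+1}$ be generated by $\cF_t$ and these maps. It is nested by Lemma~\ref{lem:sections}. Let $\cB_{t+1}$ be the algebra generated by $\cB_t$ and the sets demanded by (S1), (S2) and, if relevant, (S4) for the members of $\cF_t$ and $\cB_t$. For (S2), we apply Lemma~\ref{lem:kat} in each $G_n$.

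The unions $\cB=\bigcup_t\cB_t$ and $\cF=\bigcup_t\cF_t$ have all the required properties, and each round preserves countability.
\end{proof}

Given a nested system, let $\cL$ be the language with a unary predicate for each $P\in\cB$ and a unary function symbol for each $f\in\cF$. Then $V$ is an $\cL$-structure. So is the Stone space $\Omega$ of $\cB$, where we interpret the symbols by $[P]$ and $\hat f$. We call two formulas \emph{equivalent} if they are equivalent both in $V$ and in $\Omega$.

Quantifier elimination by unary functions is a known tool for bounded expansion \cite{DKT,KS}, and the last step of the next proof is a version of it. What we need in addition is that the same elimination is valid for ultrafilters.

\begin{theorem}\label{thm:transfer}
Let $(V,\cB,\cF)$ be a nested system.
\begin{enumerate}[label=(\alph*)]
\item Every $\cL$-formula $\phi(x_1,\dots,x_k)$ with $k\geq1$ is equivalent to a Boolean combination of formulas $x_i\in P$ and $f(x_i)=g(x_j)$ with $i\neq j$.
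\item $V$ and $\Omega$ satisfy the same $\cL$-sentences.
\item Every $\cL$-formula $\phi(x,y)$ is equivalent to a finite disjunction of formulas
\begin{equation}\label{eq:basic}
x\in P\ \wedge\ y\in Q\ \wedge\ f(x)=g(y)\ \wedge\ \bigwedge_{l=1}^m f_l(x)\neq g_l(y).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that for $f,g\in\cF$ and $p\in\Omega$,
\begin{equation}\label{eq:equaliser}
\hat fp=\hat gp\quad\Longleftrightarrow\quad\{f=g\}\in p.
\end{equation}
If $\{f=g\}\in p$, then $f^{-1}(P)$ and $g^{-1}(P)$ agree on a member of $p$ for every $P$, so $\hat fp=\hat gp$. Conversely, let $\hat fp=\hat gp=q$. By nestedness and symmetry, we may assume that $\{g=hf\}\in p$ for some $h\in\cF$. Then $\hat hq=\hat gp=q$. Hence $C\cap h^{-1}(C)\in q$ for every $C\in q$, so $q$ contains none of the three sets given by (S2) for $h$. It follows that $\{h=\id\}\in q$, that is, $\{hf=f\}\in p$. Thus $\{f=g\}\in p$.

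Every term reduces to $f(x)$ for a single $f\in\cF$. By \eqref{eq:equaliser}, every quantifier-free formula in one variable $x$ is therefore equivalent to $x\in P$ for some $P\in\cB$. In particular, if it holds everywhere in $V$, it holds everywhere in $\Omega$. So the finite covers from the definition of nestedness, and condition (S3), remain valid in $\Omega$ with the same witnesses. Also, $\hat o$ is constant.

Next, consider a quantifier-free formula in variables $\bar x,y$, where $\bar x$ is non-empty. We claim that it is equivalent to a disjunction of formulas $\psi(\bar x)\wedge\theta(\bar x,y)$, where $\psi$ is quantifier-free and $\theta$ has the form
\begin{equation}\label{eq:normal}
y\in Q\ \wedge\ g(y)=z\ \wedge\ \bigwedge_{l=1}^m g_l(y)\neq u_l
\end{equation}
for some terms $z,u_1,\dots,u_m$ in $\bar x$. Disjunctive normal form gives this, except that the number of equations $g(y)=z$ in a disjunct may differ from one. Adding $o(y)=o(x_1)$ ensures that there is at least one. If there are two, $g(y)=z$ and $g'(y)=z'$, we split the disjunct according to the finite cover associated with $g,g'$. When $y\in\{g'=hg\}$, the second equation can be replaced by $h(z)=z'$, which becomes part of $\psi$. When $y\in\{g=hg'\}$, we treat the first equation in the same way. Repeating this proves the claim.

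We now show, by induction on $m$, that $\exists y\,\theta$ is equivalent to a quantifier-free formula for $\theta$ as in \eqref{eq:normal}. Let $s$ be a section of $g$ in $Q$. For $l\leq m$, let $\theta_l$ be
\[y\in Q\cap\{g_l\neq g_lsg\}\ \wedge\ g(y)=z\ \wedge\ \bigwedge_{j\neq l}g_j(y)\neq u_j.\]
This has the form \eqref{eq:normal} with $m-1$ inequations, so it suffices to check that in both structures
\[\exists y\,\theta\quad\Longleftrightarrow\quad\theta(\bar x,s(z))\ \vee\ \bigvee_{l=1}^m\big(g_ls(z)=u_l\ \wedge\ \exists y\,\theta_l\big).\]
When $g_ls(z)=u_l$, the formulas $\theta$ and $\theta_l$ have the same solutions $y$, because $g(y)=z$ then gives $g_lsg(y)=u_l$. This proves the implication from right to left. Conversely, suppose that $\theta$ has a solution. By (S3), $s(z)\in Q$ and $gs(z)=z$. So either $s(z)$ is a solution, or $g_ls(z)=u_l$ for some $l$, in which case $\theta_l$ has a solution. For $m=0$, only the first alternative occurs.

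Eliminating quantifiers from the inside out proves (a). Part (c) follows from (a) and the normal form \eqref{eq:normal} with $\bar x=x$. For (b), view a sentence as a formula in $x_1$. It is equivalent to $x_1\in P$, where $P=V$ if the sentence holds in $V$ and $P=\emptyset$ otherwise. Accordingly, $[P]=\Omega$ or $[P]=\emptyset$.
\end{proof}

We can now describe the limit.

\begin{notation}
Let $(H_n)_n$ be as in Theorem~\ref{thm:main}. So $H_n$ has vertex set $D_n\subseteq V(G_n)$ and edges defined by $\eta$, where the graphs $G_n$ lie in a class of bounded expansion and carry some unary predicates. Fix a non-principal ultrafilter $\omega$. Let $\cB_0$ be any countable family of internal sets containing $D=\prod_\omega D_n$ and the ultraproducts of the predicates. Take a countable system from Proposition~\ref{prop:exist} satisfying (S4), with Stone space $\Omega$, and define
\[\nu([P])=\mu(P)=\lim_\omega\frac{|P_n\cap D_n|}{|D_n|}.\]
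The measure $\nu$ is concentrated on $L=[D]$. By \eqref{eq:edges}, we may regard $\eta$ as an $\cL$-formula, and we join $p,q\in L$ when $\eta(p,q)$ holds in $\Omega$.
\end{notation}

By Theorem~\ref{thm:transfer}, $L$ is a simple graph. All $\cL$-definable sets are Boolean combinations of closed sets, and those in one variable are clopen. So $L$ is a compact modeling. Splitting across fibres shows that it has the right statistics.

\begin{proposition}\label{prop:stat}
For every $\cL$-formula $\phi(x_1,\dots,x_k)$, the number $\nu^{\otimes k}(\phi(\Omega))$ is the $\omega$-limit of the probability that $k$ independent uniform points of $D_n$ satisfy $\phi$ in $G_n$. Here the symbols $P$ and $f$ are interpreted in $G_n$ by $P_n$ and $f_n$.
\end{proposition}
\begin{proof}
For sentences, this follows from Theorem~\ref{thm:transfer}(b) and Łoś's theorem. For $k\geq1$, we may take $\phi$ as in Theorem~\ref{thm:transfer}(a), say with $t$ equations. If $t=0$, the statement follows from the definition of $\nu$ and independence.

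In general, fix $m$. For each equation $f(x_i)=g(x_j)$, take the partition of $V$ that (S4) provides from Lemma~\ref{lem:split}(a) for $f$ and $m$. Each part $P$ is a singleton or has $\mu(f^{-1}(P))\leq1/m$. Replace the equation by the statement that $f(x_i)$ and $g(x_j)$ lie in the same singleton part. In $\Omega$, and in $G_n$ for $\omega$-most $n$, this changes its truth value only if $f(x_i)$ and $g(x_j)$ lie in the same non-singleton part. The case $t=0$ applies to this event. On both sides, its probability is
\[\sum_{P\text{ non-singleton}}\mu(f^{-1}(P))\,\mu(g^{-1}(P))\leq\frac1m.\]
The case $t=0$ also applies to the modified formula. So the two numbers in the statement differ by at most $2t/m$, and $m$ was arbitrary.
\end{proof}

Splitting within fibres will give mass transport. For $f\in\cF$, let
\[I_f=\bigcup\big\{[P]:P\in\cB,\ P\subseteq D,\ f\text{ is injective on }P\big\},\qquad J_f=L\setminus I_f.\]
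The union is countable, and $J_f$ is compact.

\begin{lemma}\label{lem:fibres}
Let $f,g\in\cF$.
\begin{enumerate}[label=(\alph*)]
\item If $A\subseteq J_f$ is $\nu$-measurable and $\hat f$ is at most $N$-to-one on $A$ for some integer $N$, then $\nu(A)=0$.
\item The set $I_f\cap\hat f^{-1}(\hat g(J_g))$ is null.
\item The set $\{(p,q)\in I_f\times I_g:\hat fp=\hat gq\}$ is a countable union of graphs of measure-preserving homeomorphisms between clopen subsets of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By inner regularity, we may assume that $A$ is compact. Fix $m$, and take the sets $C_i,R_i$ that (S4) provides from Lemma~\ref{lem:split}(b) for $f$. Since $[R_i]\subseteq I_f$, the sets $[C_i]$ cover $A$. The measures $Y\mapsto\nu([C_i]\cap\hat f^{-1}(Y))$, for $i\leq m$, agree on clopen sets. So they are all the same measure $\lambda$, of total mass at most $1/m$. Every point lies in at most $N$ of the compact sets $Y_i=\hat f(A\cap[C_i])$. Hence
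\[\nu(A)=\sum_{i=1}^m\nu(A\cap[C_i])\leq\sum_{i=1}^m\lambda(Y_i)\leq\frac Nm,\]
and we let $m\to\infty$.

(b) This time take the sets $C_i,R_i$ for $g$ and $m$. The sets $C_i$ have a common image $Y\in\cB$ under $g$, and $|Y_n|\leq|D_n|/m$ for $\omega$-most $n$. As the sets $[C_i]$ cover $J_g$, we have $\hat g(J_g)\subseteq[Y]$. If $f$ is injective on $P\subseteq D$, then
\[\nu\big([P]\cap\hat f^{-1}(\hat g(J_g))\big)\leq\mu(P\cap f^{-1}(Y))\leq\lim_\omega\frac{|Y_n|}{|D_n|}\leq\frac1m.\]
Let $m\to\infty$ and take the union over the countably many $P$.

(c) It is enough to treat the pairs in $[P]\times[Q]$, where $P,Q\subseteq D$, the map $f$ is injective on $P$, and $g$ is injective on $Q$. Put $P'=P\cap f^{-1}(g(Q))$ and $h=sf$, where $s$ is a section of $g$ in $Q$. Then $h$ maps $P'$ bijectively onto a set $Q'\subseteq Q$ in $\cB$. Its graph over $P'$ is $\{(x,y)\in P\times Q:f(x)=g(y)\}$. These are $\cL$-sentences, so they hold in $\Omega$ as well, and $\hat h\colon[P']\to[Q']$ is a homeomorphism with the required graph. Since $h_n$ is a bijection between subsets of $D_n$ for $\omega$-most $n$, we have $\mu(P'\cap h^{-1}(Z))=\mu(Z)$ for all $Z\subseteq Q'$ in $\cB$. So $\hat h$ preserves the measure of clopen sets, and therefore of Borel sets.
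\end{proof}

With this in hand, we return to the main theorem.

\begin{thmrestated}
Every first-order convergent sequence $(H_n)_n$ from a class of structurally bounded expansion has a compact modeling limit in which every definable binary relation satisfies the strong finitary mass transport principle. In particular, the limit is strong. If the class has bounded expansion, the edge set of the limit can also be taken closed.
\end{thmrestated}
\begin{proof}
A formula about graphs becomes an $\cL$-formula when we replace adjacency by $\eta$ and restrict all variables to $D$. By Proposition~\ref{prop:stat}, $L$ is therefore a modeling limit of $(H_n)_n$. If the class has bounded expansion, we take $G_n=H_n$ and let $\eta$ be adjacency. By \eqref{eq:edges} and \eqref{eq:equaliser}, the edge set is then the union of the compact sets
\begin{equation}\label{eq:closed}
\big\{(p,\hat w_ip):p\in[\{w_i\neq\id\}]\big\},\qquad i\leq d,
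\end{equation}
and their mirror images.

It remains to prove the principle for the relation defined by an $\cL$-formula $\phi(x,y)$. Let $A,B\subseteq L$ and $a,b$ satisfy its hypotheses. Write $\phi$ as a disjunction of formulas $\theta$ of the form \eqref{eq:basic}. For one such $\theta$, let
\[A_\theta=\{p\in A:\theta(p,q)\text{ holds for some }q\in B\}.\]
This is a projection of a Borel set, so it is $\nu$-measurable.

We claim that $\hat f$ is at most $2^mb$-to-one on $A_\theta$, in the notation of \eqref{eq:basic}. Identify $\Omega$ with a set of real numbers and fix $z\in\Omega$. For each $q\in B\cap[Q]\cap\hat g^{-1}(z)$, consider the function
\[\rho_q(p)=\prod_{l=1}^m\big(\hat f_lp-\hat g_lq\big)\qquad\text{on }A\cap[P]\cap\hat f^{-1}(z).\]
It is non-zero exactly when $\theta(p,q)$ holds, and hence at no more than $b$ points. Expanding the product shows that all $\rho_q$ lie in the span of the $2^m$ functions $p\mapsto\prod_{l\in T}\hat f_lp$, where $T\subseteq\{1,\dots,m\}$. So at most $2^m$ of the functions $\rho_q$ span all of them. Consequently, there are at most $2^mb$ points at which some $\rho_q$ is non-zero. These are exactly the points of $A_\theta\cap\hat f^{-1}(z)$, which proves the claim.

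By Lemma~\ref{lem:fibres}(a) and (b), the sets $A_\theta\cap J_f$ and $I_f\cap\hat f^{-1}(\hat g(J_g))$ are null. Remove from $A$ a Borel null set containing them for every disjunct $\theta$, and call the rest $A'$. If $(p,q)\in A'\times B$ satisfies $\theta$, then $p\in I_f$, and then $\hat fp=\hat gq$ forces $q\in I_g$. By Lemma~\ref{lem:fibres}(c), the Borel set $R=\phi(\Omega)\cap(A'\times B)$ is thus covered by the graphs of countably many measure-preserving partial homeomorphisms $h_1,h_2,\dots$.

Let $A_i$ be the Borel set of those $p$ for which $(p,h_i(p))$ is defined, belongs to $R$, and is not on the graph of any $h_j$ with $j<i$. Each pair in $R$ is accounted for by exactly one $i$. So every point of $A'$ lies in at least $a$ of the sets $A_i$, and every point of $B$ lies in at most $b$ of the sets $h_i(A_i)\subseteq B$. We conclude that
\[a\,\nu(A)=a\,\nu(A')\leq\sum_i\nu(A_i)=\sum_i\nu(h_i(A_i))\leq b\,\nu(B).\qedhere\]
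\end{proof}

\begin{remark}[on measurability in Theorem~\ref{thm:main}]
The principle also holds for sets that are merely $\nu$-measurable. Replace $A$ by a compact subset of almost the same measure. Then replace $B$ by a Borel superset of the same measure, and delete the points with more than $b$ partners in $A$. The points with this property form a $\sigma$-compact set, because definable sets are $\sigma$-compact.
\end{remark}

The family $\cB_0$ was allowed to contain any countably many further internal sets. We now use this freedom, much as is done for graphings in \cite{HLS}.

\begin{proof}[Proof of Theorem~\ref{thm:lg}]
Let $\xi_1,\xi_2,\dots$ be dense in $X$. For each $j$, choose lifts $(U^j_{i,n})_i$ of the graphs $H_n$ whose statistics tend to $\xi_j$, and put all the sets $U_i^j=\prod_\omega U^j_{i,n}$ into $\cB_0$. By Proposition~\ref{prop:stat}, the clopen lift $([U^j_i])_i$ of $L$ has statistic $\xi_j$.

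Conversely, any clopen lift of $L$ has the form $([U_i])_i$ with internal sets $U_i\subseteq D$. By the same proposition, its statistic is an $\omega$-limit of points of the sets $\cS(H_n)$, so it lies in $X$.
\end{proof}

The same conclusion holds if local-global convergence is defined using only a fragment of first-order logic, such as the local formulas. We pass to a subsequence on which the full sets $\cS(H_n)$ converge, and then project to the coordinates in the fragment.

\section{Ultrafilter extensions and bounded expansion}\label{sec:char}

Theorem~\ref{thm:transfer} did not require $\cB$ to be countable, so it applies to the full power set. In the other direction, the obstruction is that an infinite chromatic number creates a loop among the ultrafilters.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (a). Then (c) is part of Theorem~\ref{thm:main}. For (b), apply Proposition~\ref{prop:exist} with $G_n=G$, a principal $\omega$, and $\cB_0$ the power set of $V=V(G)$. The map from $V$ to the principal ultrafilters is an embedding of $\cL$-structures, so it is elementary by Theorem~\ref{thm:transfer}(a). The adjacency relation of $\beta G$ is by definition the closure of that of $G$ in $\Omega^2$. Since principal ultrafilters are dense and each $\hat w_i$ is continuous, this closure is the union of the sets \eqref{eq:closed} and their mirror images. Hence \eqref{eq:edges} defines adjacency in both $G$ and $\beta G$, and (b) follows.

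Now assume that (a) fails, and take $r$ from Theorem~\ref{thm:chi}. Sort the edges of the graphs given there by the number of times they are subdivided. The chromatic number of a union of graphs is at most the product of their chromatic numbers. So there are $k\leq r$ and graphs $Z_j$ with $\chi(Z_j)\to\infty$ such that subdividing every edge of $Z_j$ exactly $k$ times gives a graph $Z_j'\in\cC$. Passing to critical subgraphs, we may assume that each $Z_j$ has minimum degree at least three.

To refute (b), let $Z$ and $G$ be the disjoint unions of all $Z_j$ and of all $Z_j'$, respectively. Orient each edge $e$ of $Z$, and let $\pi_0(e),\dots,\pi_{k+1}(e)$ be the vertices of the corresponding path in $G$. For every finite partition of $V(Z)$, consider the set of edges of $Z$ with both ends in one part. These sets are non-empty, and common refinements show that they have the finite intersection property. Let $\cU$ be an ultrafilter on $E(Z)$ containing all of them, and let $p_i\in\beta G$ be its image under $\pi_i$.

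Then $p_0=p_{k+1}$, and consecutive $p_i$ are adjacent. Moreover, $p_0,\dots,p_k$ are distinct, as $\pi_0,\dots,\pi_k$ have disjoint ranges. For $k=0$, this is a loop, and for $k\geq2$, it is a cycle of length $k+1$. For $k=1$, the vertex $p_1$ has no neighbour other than $p_0$. Indeed, if $Q\notin p_0$, then the midpoints of the edges with both ends outside $Q$ form a member of $p_1$ with no edge to $Q$. But $G$ has no loops, no cycles shorter than $3(k+1)$, and no vertices of degree one. So $G$ and $\beta G$ are not even elementarily equivalent.

To refute (c), take a first-order convergent subsequence of the disjoint unions $Z_1'\sqcup\dots\sqcup Z_n'$. Suppose that it has a compact modeling limit $L$ with a closed edge set. The sentences true in $L$ say that it is the exact $k$-subdivision of a simple graph $Z^*$ of minimum degree at least three which contains every $Z_j$. The set $V(Z^*)$ is definable, and hence clopen. We show that every $v\in V(Z^*)$ has an open neighbourhood spanning no edge of $Z^*$. Compactness then gives a finite proper colouring of $Z^*$, which is a contradiction.

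If $v$ has no such neighbourhood, there are subdivided edges $v_0^t,\dots,v_{k+1}^t$ both of whose ends tend to $v$ as $t\to\infty$. Along a subsequence, they converge to a walk $v_0,\dots,v_{k+1}$ from $v$ to $v$, whose inner vertices have degree two. For an inner vertex $v_i$, choose a clopen set $U$ containing exactly one of its two neighbours. The vertices with a neighbour in $U$ and a neighbour outside $U$ form a clopen set. So for large $t$, exactly one of $v^t_{i-1}$ and $v^t_{i+1}$ lies in $U$, which gives $v_{i-1}\neq v_{i+1}$. The walk therefore traverses a subdivided edge from $v$ to itself. This is impossible, since $Z^*$ is simple.
\end{proof}

\section{Two questions}\label{sec:questions}

Theorem~\ref{thm:char} rules out compact limits with closed edge sets beyond bounded expansion, but it does not rule out strong limits of another kind. A standard nowhere dense class of unbounded expansion provides a test case.

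\begin{question}
Does every first-order convergent sequence of graphs whose maximum degree is at most their girth have a strong modeling limit?
\end{question}

The clopen lifts in Theorem~\ref{thm:lg} realise a dense subset of $X$. A more demanding notion of limit, also considered in \cite{NOlg}, asks for all of $X$.

\begin{question}
In Theorem~\ref{thm:lg}, can the strong limit be chosen so that every point of $X$ is the statistic of a lift whose definable sets are all Borel?
\end{question}

\end{document}
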